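\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\End{{\mathrm {End}}}
\def\Hom{{\mathrm {Hom}}}
\def\id{{\mathrm {id}}}
\def\Vir{{\mathrm {Vir}}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{{\bf A short proof of the classification of\\
non-local chiral CFT with $c<1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawahigashi, Longo, Pennig and Rehren classified the irreducible,
relatively local extensions of the Virasoro nets with $c<1$ by pairs
of pointed $A$-$D$-$E$ graphs. We give a short proof of their theorem.
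The problem is reduced to a single graph by Frobenius reciprocity and
one inequality between dimensions, and is then solved by a computation
on a tree. No Galois theory, paragroups, cohomology vanishing or
modular invariants are needed.
\end{abstract}

\section{Introduction}

A boundary conformal field theory on the Minkowski half-space generates
a chiral net on its boundary, and this net is usually not local. For a
completely rational \cite{KLM} net $A$ of chiral observables, Longo and
Rehren \cite{LR2} showed that the Haag dual boundary theories
correspond in this way to the irreducible extensions $B\supset A$ that
are local relative to $A$. These extensions are in turn described by
$Q$-systems in the category of DHR sectors of $A$ \cite{LR1}.

For $A=\Vir_c$ with $c=1-6/m(m+1)$, the local extensions were found by
Kawahigashi and Longo \cite{KL1}. The general case is the main theorem
of Kawahigashi, Longo, Pennig and Rehren \cite{KLPR}: an extension
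amounts to two $A$-$D$-$E$ graphs with Coxeter numbers $m$ and $m+1$,
each with a vertex chosen up to graph automorphisms. Products of such
graphs had already appeared as labels of boundary conditions in
\cite{BPPZ}.

The DHR category of $\Vir_c$ is generated by two subcategories with
$SU(2)$ fusion rules, one of odd and one of even Coxeter number. The
proof in \cite{KLPR} moves to an extremal vertex of the graph belonging
to the odd one, shows that the canonical endomorphism then lies in the
even one, and classifies $Q$-systems there. The second step rests on a
lemma about ratios of Perron-Frobenius weights, proved by Galois theory
in cyclotomic fields. The third uses the paragroups of the
Goodman-de la Harpe-Jones subfactors and the cohomology vanishing
method of \cite{KL2}. One can also approach the problem through full
two-dimensional theories \cite{KL2,BKL}, but then the classification of
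modular invariants \cite{CIZ} is an input. The underlying combinatorics
is related to Stembridge's classification of commuting Cartan matrices
\cite{St}. We use none of these results.

We keep the three-step plan of \cite{KLPR} and change the arguments.
The new point is Lemma \ref{key}. It replaces the Galois lemma and the
comparison of Perron-Frobenius weights by the observation that fusion
with the generator of the even subcategory sends extremal vertices to
extremal vertices. For the third step we use the method of Etingof and
Ostrik \cite{EO}, in the unitary form that De Commer and Yamashita
\cite{DY} developed for quantum $SU(2)$. That argument is not new, but
it is short and we give it in full. Besides basic sector theory and the
Perron-Frobenius theorem, we quote only the four standard facts
(A)--(D) below.

Section \ref{SU2} treats one category with $SU(2)$ fusion rules, and
Section \ref{Vir} proves the classification. In Section \ref{can} we
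read off the $B$-$A$ sectors and the canonical endomorphism.

\section{Classification of irreducible extensions for the $SU(2)_k$
fusion rules}
\label{SU2}

Let $N$ be a type III factor. Let $\D\subset\End(N)$ be a full tensor
category of finite index endomorphisms, closed under equivalence,
conjugates, direct sums and subobjects, with finitely many irreducible
sectors. We write $d$ for the dimension,
$\langle\la,\mu\rangle=\dim\Hom(\la,\mu)$, and $\la\prec\mu$ if $\la$
is contained in $\mu$. In fusion formulas, equality means equality of
sectors.

A {\em $\D$-extension} is an irreducible finite index morphism
$\iota:N\to M$ into a type III factor with $\bar\iota\iota\in\D$. Two
of them are {\em isomorphic} if $\iota'=\varphi\circ\iota$ for an
isomorphism $\varphi:M\to M'$. The subobjects of the morphisms
$\iota x$, $x\in\D$, form a right $\D$-module $C^*$-category
$\M(\iota,\D)$. It has finitely many irreducible sectors, and each of
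them is again a $\D$-extension. We use the following facts.

\begin{itemize}
\item[(A)] \cite{L}, \cite[Theorem 4.9]{LR1}.
Isomorphism classes of $\D$-extensions correspond bijectively to
unitary equivalence classes of irreducible $Q$-systems in $\D$. If
$N=A(I)$ for a completely rational net $A$, and $\D$ consists of the
DHR endomorphisms localized in $I$, they also correspond bijectively to
isomorphism classes of irreducible, relatively local extensions $B$ of
$A$, with $\iota$ the inclusion $A(I)\subset B(I)$. (Such $B$ has
finite index by \cite[Proposition 2.3]{KL1}.)

\item[(B)] The unitary form of Ostrik's theorem \cite{O}; see
\cite[Theorem A.1]{NY}, or \cite[Theorem 3.24]{JP1} together with
\cite[Theorem A]{JP2}. Via the $Q$-system, the map
$\iota\mapsto(\M(\iota,\D),\iota)$ is a bijection from isomorphism
classes of $\D$-extensions to unitary equivalence classes of
indecomposable semisimple right $\D$-module $C^*$-categories with a
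distinguished irreducible object.

\item[(C)] \cite[Section 1.4]{GHJ}.
A finite connected graph of norm less than $2$, with loops and multiple
edges allowed, is either an $A$-$D$-$E$ graph, of norm $2\cos(\pi/h)$
where $h$ is its Coxeter number, or a tadpole $T_n$, of norm
$2\cos(\pi/(2n+1))$. The only $A$-$D$-$E$ graph with a given odd
Coxeter number $h$ is $A_{h-1}$.
\end{itemize}

Let $x\in\D$ be self-conjugate with $d(x)=2\cos(\pi/h)$, and consider
the tower
$$\End(\iota)\subset\End(\iota x)\subset\End(\iota x^2)\subset\cdots.$$
Superposing the even rows and the odd rows of its Bratteli diagram
gives a pointed bipartite graph $\Gamma(\iota,x)$. Explicitly, the
vertices are the pairs $(\la,n\bmod2)$ with $\la\prec\iota x^n$ an
irreducible sector. There are $\langle\la x,\mu\rangle$ edges between
$(\la,n)$ and $(\mu,n+1)$, and the base vertex is $(\iota,0)$. The
dimensions $d(\la)$ form a positive eigenvector with eigenvalue $d(x)$,
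so by (C) the graph is an $A$-$D$-$E$ graph $G$ with Coxeter number
$h$. We take pointed graphs up to isomorphism and write
$\Gamma(\iota,x)=(G,[v])$, where $[v]$ is the orbit of the base vertex
under the automorphisms of $G$. This is the invariant of \cite{KLPR}.

We say that distinct self-conjugate irreducible sectors
$x_0=\id,x_1,\dots,x_{h-2}$ obey the {\em $SU(2)_{h-2}$ fusion rules}
if
$$x_ix_j=x_{|i-j|}\oplus x_{|i-j|+2}\oplus\cdots\oplus
x_{\min(i+j,\,2h-4-i-j)}.$$
In that case $d(x_1)=2\cos(\pi/h)$. For the rest of this section,
$q\ge4$ is even, and $\V\subset\End(N)$ is a category as above whose
irreducible sectors $b_0,\dots,b_{q-2}$ obey the $SU(2)_{q-2}$ fusion
rules. Put $b=b_1$ and $\delta=d(b)$.

\begin{theorem}\label{SU2-class}
The map $\ka\mapsto\Gamma(\ka,b)$ is a bijection from isomorphism
classes of $\V$-extensions to pointed $A$-$D$-$E$ graphs with Coxeter
number $q$.
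\end{theorem}

Since $b$ is irreducible and self-conjugate, there are
$R\in\Hom(\id,b^2)$ and a sign $\ep=\pm1$ with
\begin{equation}\label{TL}
R^*R=\delta,\qquad (R^*\otimes1_b)(1_b\otimes R)=\ep1_b.
\end{equation}
The value of $\ep$ will not matter. Before proving the theorem we
recall the universal property of the pair $(b,R)$; the recursion in its
proof is Wenzl's \cite{W}.

\begin{lemma}\label{univ}
Up to unitary equivalence, a right $\V$-module structure on a nonzero
semisimple $C^*$-category $\M$ is the same as a linear $*$-functor
$F:\M\to\M$ with a natural transformation $S:\id\to F^2$ such that
\begin{equation}\label{FS}
S_X^*S_X=\delta1_X,\qquad F(S_X^*)S_{F(X)}=\ep1_{F(X)}
\qquad(X\in\M).
\end{equation}
The correspondence is given by $F(X)=Xb$ and $S_X=1_X\otimes R$.
\end{lemma}

\begin{proof}
Call a morphism between powers of $b$ {\em diagrammatic} if it is a
linear combination of products of identities, morphisms
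$1\otimes R\otimes1$, and their adjoints.

We first show that every morphism $b^n\to b^{n'}$ is diagrammatic. Let
$f_k\in\End(b^k)$ be the projection onto the unique copy of $b_k$. Put
$f_{q-1}=0$, and note that $f_0,f_1$ are identities. For
$1\le k\le q-2$, the morphism $u=(f_k\otimes1_b)(f_{k-1}\otimes R)$ is
nonzero, because $(1\otimes R^*)(u\otimes1_b)=\ep f_k$. So it is a
multiple of an isometry $b_{k-1}\to b_kb$, and the fusion rules give
$f_{k+1}=f_k\otimes1_b-uu^*/\|u\|^2$. By induction, the embeddings
$b_{k\pm1}\to b_kb$ are diagrammatic. Composing them decomposes each
$b^n$ by diagrammatic isometries $t:b_k\to b^n$, and the products
$t't^*$ span $\Hom(b^n,b^{n'})$.

Next, a diagrammatic expression $g$ vanishes for $(b,R)$ if and only if
it vanishes for $(F,S)$. Indeed, the second relation in (\ref{TL}) and
(\ref{FS}) lets us bend all inputs of $g$ into outputs, so we may
assume that $g$ has no inputs. Then $g^*g$ consists of closed loops,
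and the relations reduce it to the same scalar in both cases. By
positivity, $g$ vanishes exactly when this scalar does.

Hence $b\mapsto F$, $R\mapsto S$ defines an action of the full
subcategory of powers of $b$. A unitary equivalence intertwining two
pairs $(F,S)$ intertwines the two actions. Actions and equivalences
extend to direct sums and subobjects, that is, to $\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SU2-class}]
Let $\ka$ be a $\V$-extension. The fusion graph $G$ of $b$ on
$\M(\ka,\V)$ is connected and has norm $\delta$. As $q$ is even, (C)
shows that $G$ is an $A$-$D$-$E$ graph. Thus $G$ is a tree, and
$\Gamma(\ka,b)=(G,[\ka])$.

For adjacent vertices $v\sim w$ choose isometries $t_{vw}:w\to F(v)$.
The isometries $F(t_{vw})t_{wv}$ with $w\sim v$ form an orthonormal
basis of $\Hom(v,F^2(v))$, so
\begin{equation}\label{S}
S_v=\sum_{w\sim v}c_{vw}\,F(t_{vw})t_{wv}
\end{equation}
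for some scalars $c_{vw}$. By naturality,
$$F(S_v^*)S_{F(v)}t_{vw}=F\bigl(S_v^*F(t_{vw})\bigr)S_w
=\overline{c_{vw}}\,c_{wv}\,t_{vw}.$$
So (\ref{FS}) is equivalent to
\begin{equation}\label{c}
\sum_{w\sim v}|c_{vw}|^2=\delta,\qquad
\overline{c_{vw}}\,c_{wv}=\ep.
\end{equation}
Since $G$ is a tree and $|c_{vw}c_{wv}|=1$, we can write
$|c_{vw}|^2=\xi_w/\xi_v$ with all $\xi_v>0$. The first equation in
(\ref{c}) then says that $\xi$ is the Perron-Frobenius eigenvector of
$G$. Each edge has exactly one endpoint $v$ at even distance from the
base vertex. Changing the phase of the corresponding $t_{vw}$, we make
$c_{vw}$ positive. Now
\begin{equation}\label{normal}
c_{vw}=\sqrt{\xi_w/\xi_v}\quad(v\text{ even}),\qquad
c_{vw}=\ep\sqrt{\xi_w/\xi_v}\quad(v\text{ odd}).
\end{equation}
These numbers depend only on the pointed graph. If two extensions have
isomorphic pointed graphs, the unitary equivalence that matches their
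vertices and their isometries $t_{vw}$ therefore intertwines the pairs
$(F,S)$. By Lemma \ref{univ} and (B), the extensions are isomorphic.

Conversely, let $G$ be a pointed $A$-$D$-$E$ graph with Coxeter number
$q$. On the category of finite-dimensional Hilbert spaces graded by its
vertices, put $F(v)=\bigoplus_{w\sim v}w$ and define $S$ by (\ref{S})
and (\ref{normal}). Then (\ref{c}) holds, so Lemma \ref{univ} gives a
$\V$-module, which is indecomposable because $G$ is connected. By (B)
it comes from an extension with the required invariant.
\end{proof}

\section{Classification of relatively local extensions of $\Vir_c$ for
$c<1$}
\label{Vir}

Let $A=\Vir_c$ with $c=1-6/m(m+1)$ and $m\ge3$. Let
$\C\subset\End(A(I))$ be the category of DHR endomorphisms localized in
$I$. We need only the following description of its sectors.

\begin{itemize}
\item[(D)] \cite[Section 3]{KL1}.
The net $A$ is completely rational. Its irreducible sectors are
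$\si_{j,k}=\si_{j,0}\si_{0,k}=\si_{0,k}\si_{j,0}$ with $0\le j\le m-2$
and $0\le k\le m-1$, and the only coincidences among them are
$\si_{j,k}=\si_{m-2-j,m-1-k}$. The $\si_{j,0}$ obey the $SU(2)_{m-2}$
fusion rules, and the $\si_{0,k}$ obey the $SU(2)_{m-1}$ fusion rules.
\end{itemize}

By (A), the irreducible, relatively local extensions of $A$ are the
same as the $\C$-extensions $\iota$. Put
$$(G_1,[v_1])=\Gamma(\iota,\si_{1,0}),\qquad
(G_2,[v_2])=\Gamma(\iota,\si_{0,1}).$$

\begin{theorem}[{\cite[Theorem 3.1]{KLPR}}]\label{Vir-class}
The map $\iota\mapsto(G_1,[v_1],G_2,[v_2])$ is a bijection from
isomorphism classes of irreducible, relatively local extensions of
$\Vir_c$ to pairs of pointed $A$-$D$-$E$ graphs with Coxeter numbers
$m$ and $m+1$, respectively.
\end{theorem}

Let $p$ be the odd and $q$ the even number among $m$ and $m+1$. Rename
the two families in (D) as $a_0,\dots,a_{p-2}$ and $b_0,\dots,b_{q-2}$
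accordingly, and put $a=a_1$, $b=b_1$. Let $\V\subset\C$ be the
subcategory generated by $b$. The involution $i\mapsto p-2-i$ reverses
parity, so
$$J=\{0,2,\dots,p-3\}$$
meets each of its orbits exactly once. Hence every irreducible sector
of $\C$ is $a_ib_k$ for a unique pair $(i,k)$ with $i\in J$, and it
lies in $\V$ exactly when $i=0$.

Call a $\C$-extension $\ka$ an {\em end} if $\ka a$ is irreducible. For
every $\C$-extension $\iota$, the graph $\Gamma(\iota,a)$ is the path
$A_{p-1}$, by (C). The ends on it are precisely its two extremal
vertices. Number the vertices consecutively $0,\dots,p-2$, starting
from either side, and let $\ka$ be the sector at $0$. The sector at $i$
is then $\ka a_i$, because both sequences obey the recursion given by
$a_ia=a_{i-1}\oplus a_{i+1}$. We conclude:

\begin{itemize}
\item[(i)] Every $\C$-extension equals $\ka a_j$ for some end $\ka$ and
some $j\in J$.
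\item[(ii)] If $\ka$ is an end, then each $\ka a_i$ is irreducible, it
is an end only for $i=0$ and $i=p-2$, and
$\Gamma(\ka a_i,a)=(A_{p-1},[i])$.
\end{itemize}

The next lemma contains the whole interaction between $a$ and $b$.

\begin{lemma}\label{key}
A $\C$-extension $\ka$ is an end if and only if $\bar\ka\ka\in\V$.
\end{lemma}

\begin{proof}
If $p=3$, then $d(a)=1$ and $\C=\V$, so both conditions always hold.
Let $p\ge5$. Since $a^2=\id\oplus a_2$, a $\C$-extension $\la$ is an
end exactly when
$\langle\la a_2,\la\rangle=\langle a_2,\bar\la\la\rangle$ vanishes. As
$a_2\notin\V$, this proves the ``if'' part.

Let $\la$ be an end. We claim that
$\langle\la a_2,\la b_2\rangle=0$. Put
$$\alpha=d(a_2)=1+2\cos(2\pi/p),\qquad
\beta=d(b_2)=1+2\cos(2\pi/q).$$
If the claim fails, then $\la b_2=\la a_2\oplus\rho$, because
$\la a_2$ is irreducible. Here $d(\rho)=(\beta-\alpha)d(\la)$ and
$\alpha\ne\beta$, so $\rho\ne0$ and $q=p+1$. Frobenius reciprocity
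turns $\rho\prec\la b_2$ into $\la\prec\rho b_2$. Taking dimensions and
using $|\cos s-\cos t|\le|s-t|$, we get
$$1\le\beta(\beta-\alpha)\le\frac{4\pi\beta}{p(p+1)}.$$
The right side is $8\pi/30<1$ for $p=5$, and less than $12\pi/56<1$ for
$p\ge7$. This contradiction proves the claim.

For each irreducible $\mu\prec\la b$ we now have
$$\langle\mu a_2,\mu\rangle\le\langle\la ba_2,\la b\rangle
=\langle\la a_2,\la b^2\rangle
=\langle\la a_2,\la\rangle+\langle\la a_2,\la b_2\rangle=0,$$
so $\mu$ is an end. By induction, if $\ka$ is an end, then so is every
irreducible summand of $\ka b_k\prec\ka b^k$. For $0\ne i\in J$, the
sector $\ka a_i$ is irreducible and is not an end, by (ii). Therefore
$$\langle\bar\ka\ka,a_ib_k\rangle=\langle\ka b_k,\ka a_i\rangle=0
\qquad(0\ne i\in J),$$
which says that $\bar\ka\ka\in\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vir-class}]
By (i), (ii) and Lemma \ref{key}, the $\C$-extensions are exactly the
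$\ka a_j$ with $\ka$ a $\V$-extension and $j\in J$. We compute their
invariants.

Let $\la,\mu\in\M(\ka,\V)$ and $i,j\in J$. Then $\bar\mu\la\in\V$,
while $a_ja_i$ is a sum of sectors $a_l$ with $l\in J$. Of these only
$a_0$ lies in $\V$, and it occurs $\delta_{ij}$ times. Hence
\begin{equation}\label{orth}
\langle\la a_i,\mu a_j\rangle=\langle\bar\mu\la,a_ja_i\rangle
=\delta_{ij}\langle\la,\mu\rangle.
\end{equation}
So $\la\mapsto\la a_j$ takes distinct irreducible sectors of
$\M(\ka,\V)$ to distinct irreducible sectors. It also commutes with
fusion by $b$. Together with (ii), this gives
\begin{equation}\label{inv}
\Gamma(\ka a_j,a)=(A_{p-1},[j]),\qquad
\Gamma(\ka a_j,b)=\Gamma(\ka,b).
\end{equation}

As $j$ runs through $J$, the first invariant runs once through all
pointed $A$-$D$-$E$ graphs with Coxeter number $p$. By Theorem
\ref{SU2-class}, the second runs through all those with Coxeter number
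$q$ as $\ka$ varies. So every quadruple occurs.

If $\ka a_j$ and $\ka'a_{j'}$ have the same quadruple, then (\ref{inv})
gives $j=j'$, and Theorem \ref{SU2-class} gives
$\ka'=\varphi\circ\ka$ for an isomorphism $\varphi$. Thus
$\ka'a_{j'}=\varphi\circ\ka a_j$, and the two extensions are
isomorphic.
\end{proof}

\begin{remark}{\rm
Only the fusion rules of $\C$ were used, not its braiding or its
associator. In particular, there is no need to identify $\V$ with the
representation category of an $SU(2)$ current algebra.
}\end{remark}

\section{The $B$-$A$ sectors and the canonical endomorphism}
\label{can}

Formula (\ref{orth}) also yields the description of the sectors
obtained in \cite[Section 4]{KLPR} by a second application of the
Galois lemma. Write $\iota=\ka a_j$ as above and
$\Gamma(\ka,b)=(G,[v])$. Define matrices $U_k$ by $U_0=1$, $U_1$ the
adjacency matrix of $G$, and $U_{k+1}=U_1U_k-U_{k-1}$.

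\begin{proposition}
The sectors $\la a_i$, with $\la$ a vertex of $G$ and $i\in J$, are
pairwise distinct and are all the irreducible sectors of
$\M(\iota,\C)$. The dual canonical endomorphism is
$$\bar\iota\iota=\bigoplus_{l=0}^{\min(j,\,p-2-j)}\;
\bigoplus_{k=0}^{q-2}\,(U_k)_{vv}\;a_{2l}b_k.$$
\end{proposition}

\begin{proof}
Since $\ka\prec\iota a_j$, we have $\M(\iota,\C)=\M(\ka,\C)$. Its
irreducible sectors are the summands of the $\ka b_ka_i$ with $i\in J$,
so the first assertion follows from (\ref{orth}). For the second, use
$\bar\iota\iota=a_j^2\,\bar\ka\ka$, the fusion rule for $a_j^2$, and
$\langle\bar\ka\ka,b_k\rangle=\langle\ka b_k,\ka\rangle=(U_k)_{vv}$.
\end{proof}

\end{document}
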